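# An Output-Sensitive Method to Locate the Real Power Flow Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial homotopy continuation locates the real power flow solutions by computing all the complex ones, which can be exponentially more numerous. We give a method whose proved cost depends on the number of real solutions instead. Consider an $n$-bus network of treewidth $w$ with polynomially bounded data and voltage limits. For arbitrary losses, a deterministic algorithm lists every real solution whose Jacobian has smallest singular value at least $\mu$, in time $(n/\mu)^{O(w^2)}$ per listed solution. For lossless networks whose data carry Gaussian noise of size $\sigma$, the conditioning restriction is removed. All real solutions within the limits are then found in expected time $(n/\sigma)^{O(w)}(1+\mathbb EZ)$, where $Z$ is their number. We exhibit networks on which the first algorithm takes polynomial time although there are $2^{n-2}$ complex solutions. We also show that polynomial dependence on $1/\mu$ cannot be replaced by polynomial dependence on $\log(1/\mu)$ unless P = NP. Finally, we apply the method to the type-1 equilibria used in transient stability assessment.

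## I. Introduction

Direct methods for transient stability, voltage stability margins and studies of multistability all use power flow solutions other than the operating point. Their conclusions are reliable only if no relevant solution has been missed.

Mehta, Nguyen and Turitsyn [1] obtain this guarantee from numerical polynomial homotopy continuation (NPHC). The price is that every complex solution is computed. Their path count for the IEEE 14-bus case is 49,283,072, while only 30 solutions are real. They single out a method that finds just the real solutions as a major missing tool. Later work sharpened the root count using the network topology [2], [3] and reduced the work using monodromy and parameter continuation [4]. The cost of these methods is still governed by the number of complex solutions.

Several other approaches work over the reals. Curve tracing [5] scales with the number of solutions it finds, but it can miss some [6], as can its variant for type-1 solutions [7]. A more robust version exists [8], for which we know of no completeness proof; see the survey [9]. Tearing methods also lack such a proof [10]. Convex branch and bound [11] and moment methods [12] target the real solutions, but we know of no bound on their cost in terms of the number of these solutions. The certified grid method of [13] is exponential in the number of variables.

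The closest work is that of Bienstock and Muñoz [14] and, for radial networks, Dvijotham et al. [15]. For bounded treewidth, they find in polynomial time one point that satisfies the equations approximately. Such a point need not be near a true solution. Listing all approximately feasible grid points is not a remedy, because a single solution can produce exponentially many of them.

We overcome both obstacles and prove two running-time bounds that are linear in the number, or expected number, of real solutions. To our knowledge these are the first such bounds for the power flow problem on radial or bounded-treewidth networks.

Section II states the problem, and Section III describes two algorithms. Section IV contains the theorems and a comparison with complex methods. Section V gives applications. The technical lemmas are proved in Appendices A–C.

## II. Power flow problem

Consider a connected network with $n\ge2$ buses and admittance matrix $Y$. Bus 1 is the slack bus, $\mathcal L$ is the set of PQ buses, and the others are PV buses. Write

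$$V_i=e^{2\pi(u_i+j\theta_i)},\qquad P_i+jQ_i=\sum_k V_i\overline{Y_{ik}V_k},\tag{1}$$

with $\theta_i\in\mathbb R/\mathbb Z$ and $\theta_1=0$. The unknown $x=(\theta_2,\dots,\theta_n,(u_i)_{i\in\mathcal L})$ has $d=n-1+|\mathcal L|$ coordinates. Put $D=d+1$. With $f=(P_2,\dots,P_n,(Q_i)_{i\in\mathcal L})$ and specified injections $s$, the problem is

$$F(x)=f(x)-s=0 .$$

A *solution* is always real unless stated otherwise. Let $J$ be the Jacobian of $f$. Its smallest singular value $\nu(x)$ is called the *margin* of $x$. Unmarked norms are Euclidean or spectral.

**Window.** We search a window $\Omega$ in which the angles are free and each $u_i$ lies in a closed interval. Let $\Lambda\ge2$ be an integer such that $|Y_{ik}|\le\Lambda$, the interval endpoints are distinct multiples of $1/\Lambda$, and $1/\Lambda\le|V_i|\le\Lambda$ on $\Omega$. Widening each interval by $r$ at both ends gives $\Omega_r$.

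The window can often be chosen to contain every solution. This is automatic if there are no PQ buses. Otherwise, suppose that the specified powers $S_i=P_i+jQ_i$, $i\in\mathcal L$, are nonzero and that $|z^*Y_{\mathcal{LL}}z|\ge\alpha\|z\|^2$ for some $\alpha>0$, as holds in inductive networks. Summing (1) over $\mathcal L$, and then using (1) at bus $i$, gives

$$\|V_{\mathcal L}\|\le\frac{\|Y\|\,\|V_{\mathcal L^c}\|}{\alpha}+\Big(\frac{\sum_{\mathcal L}|S_i|}{\alpha}\Big)^{1/2},\qquad |V_i|\ge\frac{|S_i|}{\|Y\|\,\|V\|}.$$

Fix an integer $L\ge\Lambda$, with $L=(n\Lambda)^{O(1)}$, that bounds $\|f\|$, $\|J\|$ and the Lipschitz constant of $J$ on $\Omega_1$ for every admittance matrix with entries of modulus at most $\Lambda+1$. The same bounds then hold for every partial sum of the terms in (1). If some $|s_i|\ge L+1$, there is no solution and we stop.

**Treewidth.** A tree decomposition assigns a bag of buses to each node of a tree. Every line has both ends in some bag, and the bags containing a given bus form a subtree. We are given a decomposition with bags of size at most $w+1$. It can be taken rooted and binary, with $m\le2n$ nodes. Radial networks have $w=1$. Bus degrees are unrestricted.

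**Cost and output.** We count bit operations and read the data to the precision needed. To *list* a solution means to output a rational point satisfying the hypotheses of the next lemma. Further digits then cost polynomial time.

**Lemma 1.** *Let $x\in\Omega_{1/2}$, $0<\mu\le\nu(x)$ and $r\le\mu/(2L)$. On the closed ball of radius $r$ about $x$, the map $F$ is injective and $|\nu-\nu(x)|\le Lr$. If also $\|F(x)\|\le\mu r/2$, the ball contains a solution, at distance at most $2\|F(x)\|/\mu$ from $x$.*

*Proof.* On the ball, $\|J-J(x)\|\le Lr$. Hence $y\mapsto y-J(x)^{-1}F(y)$ is $\tfrac12$-Lipschitz there. It moves $x$ by at most $\|F(x)\|/\mu$. The claims follow from Weyl's inequality and the contraction principle. ∎

## III. Shifted-grid method

### A. Box tests

A *box* is a product of closed intervals or arcs with rational endpoints. A test either rejects a box or accepts it and returns a point of it, called a *witness*.

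**Lemma 2.** *For boxes in $\Omega$ and $\epsilon,\mu\in(0,1]$, the following tests exist.*

*(a) A test of cost $(n\Lambda/\epsilon)^{O(w)}$ accepts every box containing a solution. Its witnesses satisfy $\|F\|\le\epsilon$.*

*(b) A test of cost $(n\Lambda/(\epsilon\mu))^{O(w^2)}$ accepts every box containing a solution of margin at least $\mu$. Its witnesses satisfy $\|F\|\le\epsilon$ and $\nu\ge2\mu/3$.*

Part (a) is essentially the result of [14]. Part (b) adds a certificate for the margin, which lets Lemma 1 turn a witness into a true solution. Both are proved in Appendix A.

### B. Searching shifted grids

A solution near a grid vertex is close to $2^d$ cells. We avoid this factor with $d+1$ diagonal shifts, a device from computational geometry [16].

Let $h\le1/4$ be a power of two. For each *shift* $a\in\{0,\dots,d\}$, cut every axis at the points $(\mathbb Z+a/D)h$. Removing length $h/(2D)$ from both ends of a grid interval leaves a closed *core interval*. A product of core intervals is a *core*.

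A number is at distance less than $h/(2D)$ from at most one point of $(h/D)\mathbb Z$. Each coordinate of a point therefore rules out at most one shift, and so **every point lies in a core of some shift**.

The procedure $\mathrm{Search}(\Pi,h)$ explores one tree for each shift. A node at depth $i\in\{0,\dots,d\}$ confines the first $i$ coordinates of the box $\Pi$ to chosen core intervals. The resulting box is tested, and the node's nonempty children are explored only if it is accepted. Two properties are immediate.

- **(S1)** If the test accepts every box containing a given point of $\Pi$, that point lies in the box of an accepted node of depth $d$.
- **(S2)** Witnesses of distinct nodes with the same shift and depth are at least $h/D$ apart.

**Removing repetitions.** When a solution $x^*$ is certified, compute $\tilde\nu\in[\nu(x^*)/2,\nu(x^*)]$. For every power of two $h\in[\tilde\nu/(64dL),\tilde\nu/(8dL)]$ and every shift, form a key. It consists of $h$, the shift, and the cell containing an approximation of $x^*$ with error at most $h/(4D)$. List $x^*$ only if none of its keys has been stored, and then store them in a trie.

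Any two certifications of the same solution use a common $h$. They share a key for the shift that puts $x^*$ in a core. Conversely, solutions sharing a key are within $2dh\le\nu(x^*)/(4L)$ of each other, so they coincide by Lemma 1. The cost is polynomial in $n$ and $\log(2L/\nu(x^*))$.

### C. Algorithm A: solutions with a prescribed margin

Given $\mu\in(0,1]$, let $h$ be the largest power of two not exceeding $\mu/(8dL)$, and put $\epsilon=\mu h/(12D)$. Run $\mathrm{Search}(\Omega,h)$ with test (b). Apply Lemma 1 to every witness, at every depth, and list the resulting solution if it is new.

### D. Algorithm B: all solutions

Choose a power of two $h_0$ and put

$$h_\ell=2^{-\ell}h_0,\qquad \epsilon_\ell=8Ld^2h_\ell^2,\qquad \eta_\ell=64Ld^3D\,h_\ell .\tag{2}$$

We require $\eta_0\le1$. Level 0 runs $\mathrm{Search}(\Omega,h_0)$ with test (a) and tolerance $\epsilon_0$.

At every level, the cores of the accepted nodes of depth $d$ are called *live*. Each live core is kept once, with one witness. For a live core $C$ at level $\ell$ with witness $x$, an approximation of $\nu(x)$ verifies one of two cases.

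1. **$\nu(x)\ge\eta_\ell$.** Lemma 1 applies with $\mu=\eta_\ell$ and $r=dh_\ell$. It gives a solution, and $C$ contains no other. List this solution if it is new.
2. **$\nu(x)\le2\eta_\ell$.** Round the linearization of $F$ at $x$ to a rational affine map $\tilde F$ with $\|\tilde F-F\|\le Ldh_\ell^2$ on $C\cap\Omega$. As part of level $\ell+1$, run $\mathrm{Search}(C\cap\Omega,h_{\ell+1})$. Its test is the linear program that asks for a point of the box with $\|\tilde F\|_\infty\le Ldh_\ell^2$.

The linear program accepts every box containing a solution. Its witnesses satisfy $\|F\|\le(\sqrt d+1)Ldh_\ell^2\le\epsilon_{\ell+1}$. Its cost is polynomial in $n$ and $\log(\Lambda/h_\ell)$, so the tree decomposition is needed only at level 0.

The algorithm halts when a level has no live core. By (S1) and induction, every solution in $\Omega$ has either been listed or lies in a live core. The list is therefore complete on halting.

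On any network, lossy or not, the algorithm halts if all solutions in $\Omega$ are nonsingular. Indeed, $\|F\|+\nu$ then has a positive minimum on $\Omega$, which excludes case 2 for large $\ell$.

Both algorithms list only true solutions, each once. A listed solution may lie outside $\Omega$, but by less than $1/L$.

## IV. Results

### A. Arbitrary networks

**Theorem 1.** *For every network as in Section II, Algorithm A lists all solutions in $\Omega$ of margin at least $\mu$, and lists only solutions of margin at least $\mu/2$. There is a bound*

$$T=(n\Lambda/\mu)^{O(w^2)}$$

*such that the $k$th solution is listed within time $kT$. If $k$ solutions are listed in total, the algorithm halts within time $(k+1)T$.*

*Proof.* For a witness $x$, apply Lemma 1 with margin $2\mu/3$ and radius $r=dh$. The hypotheses hold because $r\le\mu/(8L)$ and $\epsilon\le\mu r/3$. We obtain a solution $x^*$ with

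$$\|x^*-x\|\le\frac{3\epsilon}{\mu}=\frac h{4D},\qquad \nu(x^*)\ge\frac{2\mu}3-\frac\mu8>\frac\mu2 .$$

By (S1), a solution in $\Omega$ of margin at least $\mu$ shares a core with some witness. It is within distance $r$ of that witness, so it is the solution certified there. This proves completeness.

By (S2) and the displayed distance bound, distinct accepted nodes with the same shift and depth certify distinct solutions. Thus, while at most $k$ solutions have been found, at most $D^2k$ accepted nodes have been processed. Each node has $O(\Lambda/h)$ children, and Lemma 2(b) bounds the cost of each test. ∎

### B. Lossless networks, with no restriction on the margin

Let $Y=jB$ with $B$ real and symmetric. Collect in a vector $b$ the entries $B_{ik}$ of the lines and the entries $B_{ii}$, $i\in\mathcal L$. No other entry affects $f$, and we write $f_b$ and $J_b$. Following smoothed analysis [17], we allow arbitrary nominal data and add a small random perturbation.

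**Theorem 2.** *Let $(b,s)$ be Gaussian, with the entries of its mean bounded by $\Lambda$ and with covariance between $\sigma^2I$ and $I$. Let $Z$ be the number of solutions in $\Omega$. With $h_0$ chosen as in the proof, Algorithm B halts almost surely and lists all $Z$ solutions. Its expected running time is at most*

$$(n\Lambda/\sigma)^{O(w)}\,(1+\mathbb EZ).$$

Every complete algorithm needs expected time at least $\mathbb EZ$ to write its answer. For fixed $w$, the bound is therefore optimal up to a polynomial factor.

When there are exponentially many solutions, the worst of them can have an exponentially small margin. The proof therefore bounds the total work by an integral, in the spirit of continuous amortization [18]. Define

$$\Delta_\eta(y)=\det\big(J(y)^TJ(y)+\eta^2I\big)^{1/2}.$$

Let $\omega(\tau)$ be the volume of a ball of radius $\tau$ in $\mathbb R^d$, and put $\tau_\ell=4d\epsilon_\ell$.

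**Lemma 3.** *On any network, the number $N_\ell$ of nodes accepted at level $\ell$ satisfies*

$$N_\ell\le\frac{24D^3\,2^{-\ell}}{\omega(\tau_\ell)}\int_{\Omega_{h_0}}\mathbf 1\{\|F(y)\|\le\tau_\ell\}\,\Delta_{\eta_0}(y)\,dy .$$

Let $\rho$ be the density of $(b,s)$. On the convex set $\{\|b\|_\infty\le\Lambda+1,\ \|s\|\le L+1\}$, the function $\log\rho$ has a Lipschitz constant $\phi\ge1$ with $\phi=(n\Lambda/\sigma)^{O(1)}$. For a set $\mathcal A$ of vectors $b$, let $\mathcal A^+$ be the set of vectors within distance 1 of it.

**Lemma 4.** *One can compute from $n,\Lambda,\sigma$ a power of two $h_0\ge(n\Lambda/\sigma)^{-O(1)}$ such that $\eta_0\le1/\phi$ and, for every measurable $\mathcal A\subset\{\|b\|_\infty\le\Lambda\}$,*

$$\int_{\mathcal A}\int_{\Omega_{h_0}}\rho(b,f_b(y))\,\Delta_{\eta_0}(y)\,dy\,db\le8e^2d^2\;\mathbb E\big[Z\,\mathbf 1_{\mathcal A^+}(b)\big].$$

These lemmas are proved in Appendices B and C.

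*Proof of Theorem 2.* First restrict $b$ to a set $\mathcal A$ as in Lemma 4. Since $\tau_\ell\le\eta_0\le1/\phi$,

$$\int\rho(b,s)\,\mathbf 1\{\|f_b(y)-s\|\le\tau_\ell\}\,ds\le e\,\omega(\tau_\ell)\,\rho(b,f_b(y)).$$

Lemmas 3 and 4 now give

$$\mathbb E[N_\ell\mathbf 1_{\mathcal A}]\le O(n^5)\,2^{-\ell}\,\mathbb E[Z\mathbf 1_{\mathcal A^+}].$$

Level 0 costs $(1+N_0)(n\Lambda/\sigma)^{O(w)}$. Level $\ell\ge1$ costs $N_{\ell-1}+N_\ell$ times a polynomial in $n$, $\ell$ and $\log(\Lambda/\sigma)$, because each of its nodes has at most three children. Summing over $\ell$ yields

$$\mathbb E[\text{time}\cdot\mathbf 1_{\mathcal A}]\le(n\Lambda/\sigma)^{O(w)}\big(\Pr(\mathcal A)+\mathbb E[Z\mathbf 1_{\mathcal A^+}]\big).\tag{3}$$

To remove the restriction on $b$, put $\Lambda_q=2^{q+2}n\Lambda$. The algorithm finds the least $q\ge0$ with $\|b\|_\infty<\Lambda_q$ and uses $\Lambda_q$ in place of $\Lambda$ to choose $L$ and $h_0$. Let $\mathcal A_q$ be the corresponding set of vectors $b$, and apply (3) to each $\mathcal A_q$. The term $q=0$ has the claimed size.

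For $q\ge1$, membership in $\mathcal A_q^+$ forces some entry of $b$ to differ from its mean by at least $2^{q+1}n$. This has probability at most $2n^2\exp(-2\cdot4^qn^2)$. By Sard's theorem, all solutions are almost surely nonsingular. Bézout's theorem in rectangular coordinates then gives $Z\le4^{n-1}$. Since $w\le n$, the terms with $q\ge1$ add up to at most

$$(n\Lambda/\sigma)^{O(w)}\sum_{q\ge1}2^{O(qn)}\exp(-2\cdot4^qn^2)=(n\Lambda/\sigma)^{O(w)}.\qquad∎$$

### C. The star problem

One family of networks both separates our method from the complex ones and shows its limits. Reductions of this kind are familiar from AC feasibility [19].

Take positive integers $a_3,\dots,a_n$ with sum $a$. Form a lossless star whose center is a PQ bus, numbered 2, with

$$V_1=1,\quad B_{12}=P_2=\frac1{2a},\quad B_{22}=Q_2=0,\quad B_{2i}=\frac{a_i}a\quad(i\ge3).$$

Buses $i\ge3$ are PV buses with $|V_i|=1$ and $P_i=0$.

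**Proposition 1.** *In rectangular coordinates, this network has exactly $2^{n-2}$ complex solutions. Its real solutions correspond bijectively to the sign vectors $\varepsilon$ with $\sum\varepsilon_ia_i=0$. Each has $|V_2|=1$ and margin at least $1/(an)$.*

*Proof.* Write $V_i=c_i+jg_i$ and allow $c_i,g_i$ to be complex. The sum of the active power equations gives $g_2=1$. The equations at bus $i\ge3$ become $c_i=g_ic_2$ and $g_i^2(1+c_2^2)=1$. Hence $(c_i,g_i)=\varepsilon_i(c_3,g_3)$ for signs $\varepsilon_i$ with $\varepsilon_3=1$.

Put $\Sigma=\sum\varepsilon_ia_i$. The reactive power equation reads $c_2+2(1+c_2^2)g_3\Sigma=0$. The system is therefore equivalent to

$$c_3=-2\Sigma,\qquad g_3^2=1-4\Sigma^2,\qquad c_2=c_3/g_3 .$$

Since $\Sigma$ is an integer, each of the $2^{n-3}$ sign choices gives two solutions. They are real exactly when $\Sigma=0$, and they then correspond to $\pm\varepsilon$.

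At a real solution, $V_2=j$ and

$$\sum_{i\ge2}dP_i=\frac\pi a\,du_2,\qquad dQ_2=\frac\pi a\,d\theta_2,\qquad dP_i=\pm\frac{2\pi a_i}a(d\theta_i-d\theta_2)\quad(i\ge3).$$

If $\|dF\|\le1$, then $|du_2|\le a\sqrt n/\pi$ and $|d\theta_i|\le a/2$ for all $i$. Hence $\|J^{-1}\|\le an$. ∎

For $n\ge4$, choose $a_3=\dots=a_{n-1}=1$ and $a_n=n-3$. There are exactly two real solutions, and Algorithm A finds both in polynomial time with $\mu=1/(2n^2)$. Any method that computes all complex solutions must produce $2^{n-2}$ of them, whatever its start system.

For general $a_i$, deciding whether a real solution exists is the NP-complete Partition problem. Thus, unless P = NP, the bound $T$ in Theorem 1 cannot be polynomial in $n$ and $\log(1/\mu)$, even on trees. The same reduction rules out a worst-case output-polynomial algorithm for all solutions. Some device such as a margin or a perturbation is necessary.

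## V. Applications in power systems

### A. Transient stability assessment

In a lossless network, put $v_i=|V_i|$, $\psi_{ik}=2\pi(\theta_i-\theta_k)$ and

$$U_b=-\sum_{\text{lines }ik}B_{ik}v_iv_k\cos\psi_{ik}-\frac12\sum_{i\in\mathcal L}B_{ii}v_i^2 .\tag{4}$$

Then $\nabla U_b=2\pi f_b$. Thus $J$ is symmetric, and the solutions are the critical points of the energy $U_b-2\pi s^Tx$. Call a solution *type-1* if $J$ has exactly one negative eigenvalue there. Energy methods need these solutions, and they can be found without listing the others.

**Corollary 1.** *For lossless networks, a variant of Algorithm A satisfies Theorem 1 with "solution" replaced everywhere by "type-1 solution".*

The proof is at the end of Appendix A.

### B. Voltage stability and multistability

Let $\Omega$ be the admissible voltage band. Apply Algorithm A and stop at its second output. Within time $2T$, it either exhibits two solutions or shows that at most one solution in the band has margin at least $\mu$. Low-voltage solutions away from the band do not enter this bound.

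### C. Planar networks

Planar graphs have tree decompositions of width $O(\sqrt n)$ that are computable in polynomial time [20]. For planar lossless networks, Theorem 2 gives expected time

$$\exp\!\big(O(\sqrt n\,\log(n\Lambda/\sigma))\big)\,(1+\mathbb EZ).$$

The overhead is subexponential when $\Lambda/\sigma$ is polynomial in $n$.

## VI. Conclusion

On networks of bounded treewidth, real power flow solutions can be located at polynomial cost per solution. This holds in the worst case for solutions with an inverse-polynomial margin. It holds in expectation for all solutions in the window of a perturbed lossless network.

These are complexity results. The exponents are large, we report no implementation, and the bounds give no advantage over NPHC on dense networks. Theorem 2 compares the running time with the expected number of solutions, which may exceed the typical number. Its proof uses losslessness only in Lemma 4, and we do not know whether a comparable theorem holds with losses.

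## Appendix A. The box tests

**Dynamic programming.** Suppose that each tree node has at most $r$ real variables, each ranging over a given interval in $[-M,M]$, and that the nodes containing any one variable form a subtree. Suppose also that node $t$ carries a constraint $g_t\le0$ on its variables. Here $g_t$ is $M$-Lipschitz in the maximum norm and can be evaluated to any precision in polynomial time.

Put a grid of spacing at most $\delta/(4M)$ in each interval. Evaluate $g_t$ with error at most $\delta/4$, and keep the local assignments whose computed value is at most $\delta/2$. One pass from the leaves to the root finds a consistent choice of kept assignments, if there is one.

Every exactly feasible point rounds to such a choice, and every such choice satisfies $g_t\le\delta$ for all $t$. The cost is $m(M/\delta)^{O(r)}$. Below, $g_t$ is the largest violation among the constraints at $t$, and $M=(n\Lambda)^{O(1)}$.

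**Proof of Lemma 2(a).** Let $X_t$ be the set of coordinates belonging to the buses in bag $t$, so that $|X_t|\le2w+2$. Index the equations like the coordinates. Assign each term of (1) to one bag containing its buses. Then $f=\sum_tf^t$, where $f^t$ involves only coordinates and equations in $X_t$. Let $t_i$ be the highest node with $i\in X_t$.

Restrict $x$ to the box. Introduce partial sums $p_{t,i}\in[-L,L]$ for $i\in X_t$, with constraints

$$p_{t,i}=f^t_i(x)+\sum_cp_{c,i},\qquad p_{t_i,i}=s_i .$$

Here $c$ runs over the children of $t$ that contain $i$. A solution satisfies these constraints exactly. Conversely, violations of at most $\delta$ imply $|F_i(x)|\le(m+1)\delta$. Take $\delta\le\epsilon/(d(m+1))$. Each node has $O(w)$ variables. ∎

**Proof of Lemma 2(b).** Let $J^t$ be the Jacobian of $f^t$. In formal variables $z_i$ and $q_{t,i}$, define

$$r_{t,i}=q_{t,i}-(J^t(x)z)_i-\sum_cq_{c,i},$$

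$$\mathcal Q^t_x=m\sum_{i\in X_t}r_{t,i}^2+\sum_{i:\,t_i=t}\Big(q_{t,i}^2-\frac{\mu^2}2z_i^2\Big),\qquad \mathcal Q_x=\sum_t\mathcal Q_x^t .$$

Let $W_t$ consist of the formal variables $z_i$, $q_{t,i}$ and $q_{c,i}$ with $i\in X_t$. Then $\mathcal Q_x^t$ is a quadratic form on $W_t$, and $|W_t|=O(w)$. The sets $W_t$ containing a given variable form a subtree.

We add to the dynamic program the entries of a symmetric matrix $M_t$ indexed by $W_t\cap W_{\mathrm{parent}(t)}$, with $M_{\rm root}=0$. The new constraints are

$$\mathcal Q^t_x+\sum_{c\text{ child of }t}M_c-M_t\succeq0 .\tag{5}$$

Their violation is minus the least eigenvalue, which is a Lipschitz function of the variables. Each node now has $O(w^2)$ variables.

Suppose that $\nu(x)\ge\mu$. Telescoping gives $(Jz)_i=q_{t_i,i}-\sum_tr_{t,i}$. By Cauchy–Schwarz,

$$(Jz)_i^2\le2q_{t_i,i}^2+2m\sum_tr_{t,i}^2 .\tag{6}$$

Hence $\mathcal Q_x\ge\frac12(\|Jz\|^2-\mu^2\|z\|^2)\ge0$.

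We now use the chordal decomposition theorem [21]. It states that a positive semidefinite matrix supported on the blocks $W_t\times W_t$ of a tree decomposition is a sum of positive semidefinite matrices $K_t$, each supported on its own block. Apply it to $\mathcal Q_x$, and let $M_t$ be the sum of $\mathcal Q_x^u-K_u$ over the subtree rooted at $t$.

This matrix is also minus the corresponding sum over all other nodes. It is therefore supported on $W_t\cap W_{\mathrm{parent}(t)}$. Its entries are bounded by $(n\Lambda)^{O(1)}$, since $\operatorname{tr}K_u\le\operatorname{tr}\mathcal Q_x$. The left side of (5) equals $K_t$, so the constraints hold exactly.

Conversely, suppose that each constraint (5) is violated by at most $\delta$. Adding them gives $\mathcal Q_x\succeq-m\delta I$. For a given $z$, choose $q$ so that every $r_{t,i}$ vanishes. Then $q_{t_i,i}=(Jz)_i$ and $|q_{t,i}|\le L\|z\|$. It follows that

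$$\|Jz\|^2\ge\Big(\frac{\mu^2}2-m\delta(1+mdL^2)\Big)\|z\|^2 .$$

Choose $\delta$ as in part (a) and so that $m\delta(1+mdL^2)\le\mu^2/18$. Then $\nu(x)\ge2\mu/3$. ∎

**Proof of Corollary 1.** Extend test (b) by variables $\zeta_i\in[-1,1]$, placed at the same nodes as $x_i$. Use one more family of partial sums to impose $\zeta^TJ\zeta\le-\mu$. Use a second family of constraints of the form (5) to impose positive semidefiniteness of

$$z^TJz+4L\Big(q_{\rm root}^2+m\sum_tr_t^2\Big),\qquad r_t=q_t-\sum_{i:\,t_i=t}\zeta_iz_i-\sum_{c\text{ child of }t}q_c .$$

As in (6), this form is at least $z^TJz+2L(\zeta^Tz)^2$. At a type-1 solution of margin at least $\mu$, both requirements hold when $\zeta$ is the unit eigenvector of the negative eigenvalue.

Conversely, take $\delta=(\mu/(n\Lambda))^{O(1)}$ small enough. A witness has $\zeta^TJ\zeta<0$, so $J$ has a negative eigenvalue. Setting every $r_t=0$ shows that $z^TJz\ge-\frac\mu2\|z\|^2$ whenever $z\perp\zeta$. All eigenvalues but the least are thus at least $-\mu/2$. They are positive because $\nu\ge2\mu/3$.

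Since $J$ is nonsingular on the ball of Lemma 1, the certified solution is type-1. The proof of Theorem 1 now applies unchanged. ∎

## Appendix B. Proof of Lemma 3

Put $R=h_\ell/(2D)$, $\eta=\eta_\ell$ and $\tau=\tau_\ell$. By (2), we have $\tau=\eta R$ and $LR\le\eta/(8d)$.

Let $x$ be a witness at level $\ell$, so that $\|F(x)\|\le\tau/(4d)$. Put $A=(J(x)^TJ(x)+\eta^2I)^{1/2}$ and consider the ellipsoid

$$\mathcal E_x=\Big\{y:\ \|A(y-x)\|\le\Big(1-\frac1{2d}\Big)\tau\Big\}.$$

It lies in the open ball of radius $R$ about $x$. Its volume is at least $\omega(\tau)/(2\det A)$. For $y\in\mathcal E_x$, Taylor's formula gives

$$\|F(y)\|\le\frac\tau{4d}+\Big(1-\frac1{2d}\Big)\tau+\frac{LR^2}2\le\tau .$$

Each singular value of $J(y)$ differs from the corresponding one of $J(x)$ by at most $LR$. The function $t\mapsto\frac12\log(t^2+\eta^2)$ is $1/(2\eta)$-Lipschitz. Hence $\Delta_\eta(y)\ge e^{-1/16}\det A$, and

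$$\int_{\mathcal E_x}\mathbf 1\{\|F\|\le\tau\}\,\Delta_\eta\ \ge\ \frac{\omega(\tau)}4 .\tag{7}$$

If $\ell\ge1$, then $x$ lies in a core whose witness at level $\ell-1$ had margin at most $2\eta_{\ell-1}$. On $\mathcal E_x$ we therefore have $\nu\le4\eta+3Ldh_\ell\le5\eta$. The smallest singular value contributes a factor of at most $\sqrt{26}\,\eta$ to $\Delta_\eta$, and a factor of at least $\eta_0$ to $\Delta_{\eta_0}$. The other factors increase with $\eta$. Thus

$$\Delta_\eta\le6\cdot2^{-\ell}\Delta_{\eta_0}\quad\text{on }\mathcal E_x .\tag{8}$$

This is trivially true for $\ell=0$ as well.

Group the accepted nodes by their shift, their depth and, for $\ell\ge1$, the shift of the core being refined. There are at most $D^3$ groups. Within a group, witnesses are at least $2R$ apart. For nodes from the same search this is (S2). For nodes from different searches it holds because distinct cores of one shift at level $\ell-1$ are at least $h_{\ell-1}/D$ apart.

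The ellipsoids of a group are therefore disjoint subsets of $\Omega_{h_0}$. Summing (7) and applying (8) proves the lemma. ∎

## Appendix C. Proof of Lemma 4

We use Markov's inequality [22]. A polynomial $p$ of degree at most $k\ge1$, with real or complex coefficients, satisfies $\max_I|p'|\le(2k^2/|I|)\max_I|p|$ on every interval $I$. Integrating over a subinterval of length $|I|/(2k^2)$ next to a maximum point gives

$$\max_I|p|\le\frac{4k^2}{|I|}\int_I|p| .\tag{9}$$

Since $J_b$ is symmetric, the integrand in Lemma 4 equals

$$G(b,y)=\rho(b,f_b(y))\,\big|\det(J_b(y)+j\eta_0I)\big| .$$

We remove the term $j\eta_0I$ by averaging along a direction in which $J_b$ increases. This follows the idea of Wegner's estimate [23].

**Step 1: discarding thin strips.** Fix a spanning tree of the network. Call $y$ *good* if $y\in\Omega$ and $|\cos\psi_{ik}|\ge\kappa$ on every tree line, where $\kappa\ge h_0$ is chosen below. The other points of $\Omega_{h_0}$ are covered by $d$ sets, one for each tree line and one for each PQ bus.

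Fix $b$. Use as coordinates the $u_i$ and the angle differences $\theta_{ik}=\theta_i-\theta_k$ on the tree lines. This change of coordinates preserves volume. Each of the $d$ sets is defined by one coordinate, and consists of two intervals of that coordinate of length at most $\kappa$.

Put $\lambda=1/(8ndL\phi)$. Enclose each such interval in an interval $I$ of length $\lambda$ within the range of its coordinate. Along $I$, with the other coordinates fixed, $\rho(b,f_b(y))$ varies by a factor of at most $e$. The determinant has the following form.

- In a coordinate $u_i$, it is a polynomial of degree at most $2d$ in $\chi=e^{2\pi u_i}$.
- In a coordinate $\theta_{ik}$ near $\pm\frac14$, it is a trigonometric polynomial of degree at most $d$. It therefore equals $(1+\chi^2)^{-d}$ times a polynomial of degree at most $2d$ in $\chi=\tan\pi(\theta_{ik}\mp\frac14)$.

On $I$, the derivative of either substitution varies by a bounded factor, as does $(1+\chi^2)^{-d}$ in the second case. Inequality (9) gives

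$$\max_IG\le\frac{c\,d^2}{\lambda}\int_IG$$

with an absolute constant $c\ge1$. Set $\kappa=\lambda/(4cd^3)$. By Fubini's theorem, each of the $d$ sets carries at most a fraction $2cd^2\kappa/\lambda=1/(2d)$ of the integral. Hence

$$\int_{\Omega_{h_0}}G(b,y)\,dy\le2\int_{\rm good}G(b,y)\,dy .\tag{10}$$

**Step 2: a direction in which the Jacobian increases.** Fix a good point $y$. Let $z=(\alpha,\xi)$ be a variation of $(\theta,u)$, with $\alpha_1=0$ and with $\xi_i=0$ for $i\notin\mathcal L$. Write $\alpha_{ik}=\alpha_i-\alpha_k$ and $\xi_{ik}=\xi_i+\xi_k$. Differentiating (4) gives

$$\frac{z^TJ_bz}{2\pi}=\sum_{\text{lines}}B_{ik}v_iv_k\big[(\alpha_{ik}^2-\xi_{ik}^2)\cos\psi_{ik}+2\alpha_{ik}\xi_{ik}\sin\psi_{ik}\big]-2\sum_{i\in\mathcal L}B_{ii}v_i^2\xi_i^2 .$$

Define a parameter vector $\beta$, depending only on $y$, by

$$\beta_{ik}=\frac1{v_iv_k\cos\psi_{ik}}\ \text{ on tree lines},\qquad \beta_{ii}=-\frac{2n}{\kappa^2v_i^2}\ \text{ for }i\in\mathcal L,$$

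and $\beta_{ik}=0$ on the other lines. Then $\|\beta\|\le2n^2\Lambda^2/\kappa^2$.

For $b=\beta$, a tree line contributes

$$\alpha_{ik}^2-\xi_{ik}^2+2\alpha_{ik}\xi_{ik}\tan\psi_{ik}\ \ge\ \tfrac12\alpha_{ik}^2-2\kappa^{-2}\xi_{ik}^2 .$$

The diagonal terms contribute $4n\kappa^{-2}\|\xi\|^2$. Over the tree, $\sum\xi_{ik}^2\le2(n-1)\|\xi\|^2$ and $\|\alpha\|^2\le n^2\sum\alpha_{ik}^2$. Therefore

$$H:=J_\beta(y)\succeq n^{-2}I .\tag{11}$$

**Step 3: removing the regularization.** For real symmetric $J$ and $K\succ0$, the quantity $|\det(J+jK)|$ is nondecreasing in $K$. To see this, put $X=(J+jK)^{-1}$. Then $X-X^*=-2jXKX^*$. The derivative of $\log|\det(J+jK)|$ in a direction $\dot K\succeq0$ is thus

$$\operatorname{Re}\operatorname{tr}(jX\dot K)=\operatorname{tr}(XKX^*\dot K)\ge0 .$$

Let $p(t)=\det(J_b(y)+tH)$, which equals $\det J_{b+t\beta}(y)$ for real $t$. By (11) and this monotonicity, $\Delta_{\eta_0}(y)\le|p(jn^2\eta_0)|$.

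Put $t_0=\kappa^2/(4n^2\Lambda^2L\phi)$. Choose $h_0$ as the largest power of two for which $\eta_0\le t_0/(nd)^2$. Then $h_0\ge(n\Lambda/\sigma)^{-O(1)}$, $h_0\le\kappa$ and $\eta_0\le1/\phi$, as required.

Iterating Markov's inequality gives $|p^{(r)}(0)|\le(d^2/t_0)^r\max_{[-t_0,t_0]}|p|$. Taylor's formula and (9) yield

$$\Delta_{\eta_0}(y)\le e\max_{[-t_0,t_0]}|p|\le\frac{4ed^2}{2t_0}\int_{-t_0}^{t_0}|\det J_{b+t\beta}(y)|\,dt .$$

The map $f_b$ is linear in $b$. Replacing $b$ by $b+t\beta$ with $|t|\le t_0$ therefore moves $(b,f_b(y))$ by at most $2L\|\beta\|t_0\le1/\phi$. This changes $\rho$ by a factor of at most $e$ and takes $\mathcal A$ into $\mathcal A^+$. Since $\beta$ does not depend on $b$, integration and translation give

$$\int_{\mathcal A}G(b,y)\,db\le4e^2d^2\int_{\mathcal A^+}\rho(b,f_b(y))\,|\det J_b(y)|\,db .\tag{12}$$

**Step 4: counting solutions.** For each $b$, the area formula (in this setting, the Kac–Rice formula) states that

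$$\int_\Omega\rho(b,f_b(y))\,|\det J_b(y)|\,dy=\int\rho(b,s)\;\#\{y\in\Omega:f_b(y)=s\}\,ds .$$

The integral of the right side over $b\in\mathcal A^+$ is $\mathbb E[Z\mathbf 1_{\mathcal A^+}]$. Integrating (12) over the good points and applying (10) proves the lemma. ∎
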